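\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[text={14.5cm,22cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathscr E}
\newcommand{\uf}{\mathfrak u}
\newcommand{\wf}{\mathfrak w}
\newcommand{\bM}{\mathbf M}
\newcommand{\bV}{\mathbf V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\MEM}{\mathsf{MEM}}
\newcommand{\chev}[1]{\langle #1\rangle}
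\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\Gal}{Gal}

\title[Relations in the $\ell$-adic elliptic Lie algebra]
{On the relations in the $\ell$-adic fundamental Lie algebra of mixed elliptic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hain and Matsumoto predicted, from the $\ell$-adic cohomology of the moduli stack of elliptic curves over $\Z[1/\ell]$, that every cusp form on $\SL_2(\Z)$ imposes one relation in each depth $d\ge2$ on the fundamental Lie algebra of mixed elliptic motives. The relations have since been constructed by Hodge theory, but the $\ell$-adic prediction has remained open. We prove it for $\ell=3,5,7$, in all weights and depths: Pollack's relations lift to the weighted completion of the fundamental group of the stack, and together with the relations describing the action of the zeta generators they give a complete presentation. The main step is to show that the $\ell$-adic Beilinson class of a level one eigenform is non-zero in every depth. We deduce this from the stronger statement that Kato's zeta elements generate the rational Iwasawa cohomology.
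\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The fundamental Lie algebra of the category $\MEM$ of universal mixed elliptic motives acts on the free Lie algebra $\Lie[a,b]$. Its geometric part $\uf$ acts through the Lie algebra $\E$ generated by the elliptic derivations $\varepsilon_{2i}$. To every cusp form $f$ on $\SL_2(\Z)$ and every depth $d\ge2$, Pollack \cite{Po} attached a congruence between the $\varepsilon_{2i}$ whose coefficients are periods of $f$. Baumard and Schneps \cite{BS} proved that for $d=3$ these congruences lift to exact relations in $\E$. They conjectured the same for every depth, and asked whether the relations already hold in $\uf$. Hain and Matsumoto \cite{HM} settled both points by Hodge theory, using Brown's computation of double Eisenstein integrals \cite{Br}.

The relations had been predicted for a different reason. As recounted in \cite[\S1.1]{HM}, they first appeared in a conjectural presentation of an $\ell$-adic completion of the fundamental group of the moduli stack $\M$ of elliptic curves over $\Z[1/\ell]$. That presentation rested on two assumptions: that the Selmer groups of cusp forms have the expected rank, and that they are spanned by cup products of Eisenstein classes. Hain and Matsumoto point out that no $\ell$-adic proof of the relations is known, and ask for one.

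Hodge theory does not help here. It shows that the motivic cup products are non-zero, but the injectivity of the $\ell$-adic regulator is itself a conjecture. For given $f$ and $\ell$, the theorems of Kato \cite{Ka} yield both assumptions for all but finitely many $d$ (see also \cite{Ge}). They do not locate the exceptions, which are the integer zeros of an $\ell$-adic analytic function.

In this article we show that for $\ell=3,5,7$ there is no exception, for any $f$. This gives a complete and unconditional presentation of the $\ell$-adic Lie algebra; as far as we know, none was available for any prime. We do not treat the other primes, and we do not prove the conjectured injectivity of $\uf\to\E$.

The proof treats all cusp forms at once, by placing Kato's element in the completed cohomology of the modular tower. For our three primes, Nakayama's lemma shows that a generator of this module can be recognised from its residues at the cusps. Several of the ingredients have antecedents. Colmez and Wang \cite{CW} study Kato's element in completed cohomology, and Fukaya and Kato \cite{FK} evaluate it at cusps. The propagation of Iwasawa-theoretic information along congruences is familiar for residually irreducible representations \cite{EPW,Na}. Our representations are all residually reducible, and Kato's element exists integrally only after multiplication by a factor which is not a unit. The new point is a way of dividing by this factor.

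\subsection{The Lie algebra \texorpdfstring{$\wf$}{w}: definition and statement of results}

Throughout the article, $\ell\in\{3,5,7\}$. Let $\G$ be the Galois group of the maximal extension of $\Q$ unramified outside $\ell$ and $\infty$, and let $\chi$ be its cyclotomic character. A bar denotes base change to $\overline\Q$. Let $T$ be the Tate module of the universal elliptic curve over $\M$. Put $H=T\otimes\Ql$ and $S^m=\Sym^mH$. The irreducible representations of $\GL(H)$ are the $S^m(r)$, of weight $-m-2r$.

The \emph{weighted completion} of $\pi_1(\M)$ is the universal extension of $\GL(H)$ by a prounipotent group with negative weights to which the monodromy of $H$ lifts with Zariski dense image \cite{HMw}. We write $\wf$ for the graded Lie algebra of its prounipotent radical. The crystalline completion considered in \cite{HM} and the group $\pi_1(\MEM)\otimes\Ql$ are quotients of the weighted completion, so relations in $\wf$ give relations in both. The Lie algebra $\wf$ is minimally generated by the $\GL(H)$-modules
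\begin{equation}\label{gens}
\sigma_r\simeq\Ql(r)\quad(r\ge1\text{ odd}),\qquad
E_k\simeq S^{k-2}(1)\quad(k\ge4\text{ even}).
\end{equation}
The module $E_k$ corresponds to the derivation $\varepsilon_k$. It is dual to a generator $\Eis_k$ of the line $H^1(\M,S^{k-2}(1))$.

Call a pair $(k_1,k_2)$ of even integers \emph{admissible} for $(k,d)$ if
\[k_1+k_2=k+2d-2,\qquad k_1,k_2\ge\max(4,d).\]
These are the pairs for which $E_{k_1}\otimes E_{k_2}$ contains $S^{k-2}(d)$, necessarily once.

\begin{theo}\label{main}
Over $\overline\Q_\ell$, the Lie algebra $\wf$ has a minimal presentation with generators \eqref{gens} and with one irreducible module of relations $R_{f,d}\simeq S^{k-2}(d)$ for each normalised eigenform $f$ of weight $k\ge4$ on $\SL_2(\Z)$ and each $d\ge2$, where $d$ is required to be even if $f$ is an Eisenstein series. The quadratic parts of these relations are linearly independent. Moreover:
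\begin{enumerate}[i)]
\item if $f$ is cuspidal, the quadratic part of $R_{f,d}$ lies in the sum of the $[E_{k_1},E_{k_2}]$ over the admissible pairs, and its component in $[E_{k_1},E_{k_2}]$ is non-zero exactly when $L(f,k_1-d+1)\ne0$;
\item if $f$ is an Eisenstein series, the quadratic part of $R_{f,d}$ has a non-zero component in $[\sigma_{d-1},E_k]$.
\end{enumerate}
\end{theo}

For given $k$ and $d$, the quadratic parts in i) are also quadratic parts of relations in $\Lie\pi_1(\MEM)$. Those are determined in \cite{HM}, and a comparison of dimensions shows that ours span the space of Pollack's cuspidal elements. Thus Pollack's relations lift to $\wf$.

For even $m\ge2$, Eichler--Shimura theory gives, after extension of scalars, a decomposition of Galois and Hecke modules
\begin{equation}\label{ES}
H^1(\overline\M,S^m)=\Ql(-1)\oplus\bigoplus_fV_f .
\end{equation}
Here $f$ runs over the normalised cuspidal eigenforms of weight $m+2$, and $V_f$ is irreducible of dimension $2$ with determinant $\chi^{m-1}$. We shall see that $H^1(\G,V_f(d))$ is a direct summand of $H^2(\M,S^m(d))$. For an admissible pair, let $(\Eis_{k_1}\cup\Eis_{k_2})_f$ denote the component of the cup product in this summand.

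\begin{theo}\label{cup}
Let $f$ be a normalised cuspidal eigenform of weight $k$ on $\SL_2(\Z)$, and let $d\ge2$. Then $H^1(\G,V_f(d))$ is a line, and for every admissible pair
\[(\Eis_{k_1}\cup\Eis_{k_2})_f\ne0\iff L(f,k_1-d+1)\ne0 .\]
\end{theo}

The values $L(f,2)$ and $L(f,3)$ are non-zero, by the functional equation and the Euler product. So the line is always spanned by a cup product, with $k_1=d+1$ or $d+2$. Since the Eisenstein classes come from motivic cohomology \cite{Ki}, the $\ell$-adic regulator maps onto $H^1(\G,V_f(d))$, as the Bloch--Kato conjectures predict.

Theorem~\ref{cup} follows from the next result, whose terms are recalled in section~\ref{sec3}.

\begin{theo}\label{zeta}
For every normalised cuspidal eigenform $f$ on $\SL_2(\Z)$, Kato's zeta elements generate the rational Iwasawa cohomology $\bH$ of $V_f(2)$.
\end{theo}

In section~\ref{sec2} we reduce Theorem~\ref{main} to Theorem~\ref{cup}. Section~\ref{sec3} sets up the measures and modules that we need, and section~\ref{sec4} contains the proofs of Theorems~\ref{zeta} and~\ref{cup}. Two computations, of an Euler factor and of a residue, are carried out in appendices.

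\section{A reformulation in terms of cup products}\label{sec2}

\subsection{The cohomology of the moduli stack}

Let $Y_n$ be the curve over $\Z[1/\ell]$ classifying elliptic curves with a basis $(v_1,v_2)$ of the $\ell^n$-torsion. The group $G=\GL_2(\Zl)$ acts on the left on bases, written as columns, and hence on the $Y_n$. Let $U\subset G$ consist of the matrices whose reduction modulo $\ell$ is the identity if $\ell=3$, and upper triangular unipotent if $\ell=5$ or $7$.

The group $U$ is pro-$\ell$ and acts freely on the tower. The geometric components of the quotient $Y_U$ are the modular curves of $\Gamma(3)$, $\Gamma_1(5)$ or $\Gamma_1(7)$. Their cusps are defined over $\Q(\mu_\ell)$. They have genus zero, so that
\begin{equation}\label{genus}
\text{the residue map is injective on }H^1(\overline Y_U,\Zl)\text{ and on }H^1(\overline Y_U,\F_\ell).
\end{equation}

\begin{lem}\label{dim}
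Let $V$ be $V_f(r)$ with $r\in\Z$, or $\Ql(r)$ with $r\ne0$. Then $H^2(\G,V)=0$. The space $H^1(\G,V)$ is zero for $\Ql(r)$ with $r$ even, and is a line in the other cases.
\end{lem}

\begin{proof}
On $Y_U$, the sheaf $\Sym^mT/\ell$ is an iterated extension of constant sheaves, and $V_f$ embeds in $H^1(\overline Y_U,S^m)$. By \eqref{genus}, the composition factors of the reduction of a lattice in $V$ are therefore trivial over $\Q(\mu_\ell)$, so they are of the form $\F_\ell(j)$. The field $\Q(\mu_\ell)$ has class number one and a single prime above $\ell$. Hence $H^2(\Z[\mu_\ell,1/\ell],\mu_\ell)=0$, and $H^2(\G,\F_\ell(j))=0$ for all $j$. It follows that $H^2(\G,V)=0$. As $H^0(\G,V)=0$, Tate's Euler characteristic formula shows that $\dim H^1(\G,V)$ is the multiplicity of $-1$ as an eigenvalue of complex conjugation on $V$.
\end{proof}

The group $H^q(\overline\M,S^m)=H^q(\SL_2(\Z),S^m)$ vanishes unless $q=m=0$, or $q=1$ and $m\ge2$ is even. By the Leray spectral sequence, $\M$ has no cohomology with coefficients in $S^m(r)$ for $m$ odd, and $H^q(\M,\Ql(r))=H^q(\G,\Ql(r))$. For even $m\ge2$, we get from \eqref{ES}
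\begin{align}
H^1(\M,S^m(r))&=H^0(\G,\Ql(r-1)),\label{H1}\\
H^2(\M,S^m(r))&=H^1(\G,\Ql(r-1))\oplus\bigoplus_fH^1(\G,V_f(r)).\label{H2}
\end{align}

\subsection{Relations and cup products}

We use the following result of Hain and Matsumoto \cite[\S4]{HMw}. Let $V$ be an irreducible representation of $\GL(H)$ of negative weight. Then the natural map
\begin{equation}\label{comp}
(H^q(\wf)\otimes V)^{\GL(H)}\longrightarrow H^q(\pi_1(\M),V)
\end{equation}
is bijective for $q=1$ and injective for $q=2$. The same then holds with $H^q(\M,V)$ as the target. These maps respect cup products. The case $q=1$, with \eqref{H1} and Lemma~\ref{dim}, gives the generators \eqref{gens}.

\begin{prop}\label{reduction}
Theorem~\ref{cup} implies Theorem~\ref{main}.
\end{prop}

\begin{proof}
Every constituent $S^m(r)$ of a tensor product of generators has $r\ge1$. Every constituent of $\Lambda^2\wf$, and so of $H_2(\wf)$, is therefore of the form $S^m(d)$ with $d\ge2$.

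Fix $d\ge2$. The group $H^2(\M,S^m(d))$ is zero unless $m\ge2$ is even, and it is then given by \eqref{H2}. The first summand is zero for $d$ odd. For $d$ even it is a line, spanned by the cup product of $\Eis_{m+2}$ with a generator of $H^1(\G,\Ql(d-1))$. By Theorem~\ref{cup}, each cuspidal summand is a line. We claim that cup products span the whole of \eqref{H2}.

Suppose that a linear form on \eqref{H2} vanishes on all cup products. It vanishes on the first summand, so it is a sum of forms $\lambda_f$ on the cuspidal lines. We use here the precise form \eqref{precise} in which Theorem~\ref{cup} is proved below: for suitably normalised Eisenstein classes and $i=k_1-d$, the class $(\Eis_{k_1}\cup\Eis_{k_2})_f$ is the image of the modular symbol $\delta_i(f)$ under an isomorphism of lines which does not depend on $i$. Thus the $\lambda_f$ define a cuspidal period polynomial $\sum_ip_iX^iY^{m-i}$ of the same parity as $d$, with $p_i=0$ whenever $(i+d,m-i+d)$ is admissible.

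For $d\ge3$ this covers every $i$ of that parity. For $d=2$ it leaves only a multiple of $X^m-Y^m$, which is a coboundary. By the Eichler--Shimura isomorphism, all the $\lambda_f$ vanish. This proves the claim.

Consequently $(H^2(\wf)\otimes S^m(d))^{\GL(H)}=H^2(\M,S^m(d))$, and the cup product $\Lambda^2H^1(\wf)\to H^2(\wf)$ is onto. Now $H_2(\wf)$ is the space of relations in a minimal presentation, and the transpose of the cup product sends a relation to its quadratic part. We take the $R_{f,d}$ to be dual to the summands of \eqref{H2}.
\end{proof}

\section{Measures}\label{sec3}

\subsection{Definition}

For an inverse limit $X$ of finite \'etale covers $X_n$ of $\M$, let $\Zl[[X]]=\varprojlim\Zl[X_n]$ be the sheaf of measures on $X$. Its cohomology is the inverse limit of the cohomology of the $X_n$ under the trace maps. A continuous morphism $F$ from $X$ to a lisse sheaf induces a map on cohomology, which we write $\int F$.

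Fix an integer $c>1$ prime to $6\ell$ which generates $(\Z/\ell^2)^\times$. On every elliptic curve $A$ there is a canonical function $\theta$ with divisor $c^2(0)-A[c]$, and these functions are compatible with norms along isogenies of degree prime to $c$ \cite[Prop.~1.3]{Ka}. In particular $\theta$ is even. Its values at the non-zero points of $A[\ell^n]=T/\ell^nT$ are the Siegel units. Their Kummer classes define
\[\bs\in H^1\bigl(\M,(\Zl[[T]]/\Zl[0])(1)\bigr),\]
against which we can integrate functions vanishing at $0$. For even $j\ge2$, put
\begin{equation}\label{moments}
e_{j+2}=(c^2-c^{-j})^{-1}\int v^j\,d\bs\ \in H^1(\M,S^j(1)).
\end{equation}

Let $\B\subset T\times T$ be the sheaf of bases, so that $\B=\varprojlim Y_n$. The restriction of $\bs\cup\bs$ to $\B$ is the system of classes $\theta(v_1)\cup\theta(v_2)\in H^2(Y_n,\Zl(2))$. Since the curves are affine, it defines \emph{Kato's element}
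\[\bz\in H^1(\G,\bM),\qquad \bM=\varprojlim_nH^1(\overline Y_n,\Zl(2)).\]
The module $\bM$ has commuting actions of $\G$ and of $\Lambda=\Zl[[G]]$, the group $G$ acting by push-forward. We write $[u,u']$ for a diagonal matrix, and put
\[\mu=(c^2-[c^{-1},1])\,(c^2-[1,c^{-1}])\in\Lambda .\]

\subsection{A theorem of Kato}

Fix a normalised cuspidal eigenform $f$ of weight $k=m+2$, with coefficients in a finite extension $L$ of $\Ql$. Let $\mathcal O$ be the ring of integers of $L$, and put $R=\mathcal O[[\Zl^\times]]$. Let $D$ be the set of generators of $\Zl(1)$, and put $\Omega=\Zl[[D]]$. For $u\in\Zl^\times$, write $\chev u$ for the operator $[\delta]\mapsto[u\delta]$ on $\Omega$. An element $g\in\G$ acts on $\Omega$ as $\chev{\chi(g)}$.

Let $P\subset V_f(2)$ be a stable $\mathcal O$-lattice containing the image of $H^1(\overline\M,\Sym^mT(2))$. The rational Iwasawa cohomology of $V_f(2)$ is
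\[\bH=H^1(\G,P\otimes\Omega)\otimes\Q=\Bigl(\varprojlim_nH^1(\Z[\mu_{\ell^n},1/\ell],P)\Bigr)\otimes\Q .\]
Write $v_1\wedge v_2\in\Zl(1)$ for the Weil pairing. Integrating the functions $v_1^iv_2^{m-i}\,[v_1\wedge v_2]$ over $\B$, for $0\le i\le m$, and projecting to $V_f$, we obtain a $\G$-equivariant map
\[\mom:\bM\longrightarrow\bV=(P\otimes\Omega)^{m+1}.\]
It is also $G$-equivariant, if $g\in G$ acts on $\bV$ by $\Sym^m(g)\chev{\det g}$. In particular
\begin{equation}\label{torus}
[u,u']\text{ acts on the $i$-th factor of $\bV$ by }u^iu'^{\,m-i}\chev{uu'}.
\end{equation}
For a continuous character $\psi:\Zl^\times\to L^\times$, put $\bV_\psi=\bV\otimes_{R,\psi}L$.

Let $\delta_i=\delta_i(f)\in V_f$ be the class of the modular symbol given by the path from $0$ to $i\infty$ and the $i$-th monomial of degree $m$. By Eichler--Shimura theory, the $\delta_i$ with $i$ of a given parity lie on one eigenline of complex conjugation. They are proportional to the periods of $f$ of that parity, and $\delta_i\ne0$ exactly when $L(f,i+1)\ne0$.

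\begin{theo}[Kato {\cite[Thms.~12.4, 12.5 and Lemma~13.10]{Ka}}]\label{kato}
The $R\otimes\Q$-module $\bH$ is free of rank one. There is an $L$-linear map $V_f\to\bH$, $\delta\mapsto z_\delta$, such that the $i$-th component of $\mom(\bz)$ is
\[(c^2-c^{-i}\chev c^{-1})\,(c^2-c^{i-m}\chev c^{-1})\,z_{\delta_i}.\]
\end{theo}

The $z_\delta$ are the \emph{zeta elements}. Kato works with $V_f(-m)$ and the index $j=i+1$; his factor $(c^2-c^{k+1-j}\sigma_c)(c^2-c^{j+1}\sigma_c)$ becomes ours after twisting by $k$. Put $\bz_f=(z_{\delta_i})_i$. By \eqref{torus}, the formula reads
\begin{equation}\label{div}
\mom(\bz)=\mu\,\bz_f\qquad\text{in }H^1(\G,\bV\otimes\Q).
\end{equation}

For $d\ge2$, let $z_\delta(d)\in H^1(\G,V_f(d))$ be the specialisation of $z_\delta$ at the character $u\mapsto u^{d-2}$. The following formula is of a known type \cite{Ka,Ge}. We prove it in Appendix~\ref{appA}.

\begin{prop}\label{euler}
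Let $(k_1,k_2)$ be admissible for $(k,d)$, and put $i=k_1-d$. Then
\[z_{\delta_i}(d)=\bigl(1-a_\ell(f)\,\ell^{d-2}+\ell^{k+2d-5}\bigr)\,(e_{k_1}\cup e_{k_2})_f .\]
\end{prop}

\subsection{The cusps}

Let $C_n$ be the set of cusps of $\overline Y_n$, and put $\bC=\varprojlim\Zl[C_n](1)$. Let $\bC^0\subset\bC$ consist of the elements which have degree zero on every component of every $\overline Y_n$. Residues are compatible with traces, so they define a map
\[\partial:\bM\longrightarrow\bC^0\]
which commutes with $\G$ and $\Lambda$.

\begin{lem}\label{nakayama}
The module $\bM$ is finitely generated over $\Zl[[U]]$, and $\ker\partial\subset I\bM$, where $I$ is the augmentation ideal of $\Zl[[U]]$.
\end{lem}

\begin{proof}
By Shapiro's lemma, $\bM$ is the sum of the groups $H^1(\pi,\Zl[[U]])$, where $\pi$ runs over the fundamental groups of the components of $\overline Y_U$. Each $\pi$ is free of some finite rank $s$, so $H^1(\pi,\Zl[[U]])$ is the cokernel of a map $\Zl[[U]]\to\Zl[[U]]^s$. This proves finite generation. It also shows that the trace identifies $\bM/I\bM$ with $H^1(\overline Y_U,\Zl(2))$. By \eqref{genus}, an element of $\ker\partial$ has trace zero.
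\end{proof}

\begin{lem}\label{saturated}
The element $\mu$ acts injectively on the cokernel $Q$ of
\[(\mom,\partial):\bM\longrightarrow\bV\oplus\bC .\]
\end{lem}

\begin{proof}
Let $Z=1+\ell\Zl$, viewed as a group of scalar matrices, and let $G_0\subset G$ be defined by $\det^{\ell-1}=1$. Since $\ell$ is odd, $G=G_0\times Z$.

Choose an orbit $D_0\subset D$ of the group of $(\ell-1)$-st roots of unity. An element $z\in Z$ multiplies the Weil pairing by $z^2$, and $(z,\delta)\mapsto z^2\delta$ is a bijection $Z\times D_0\to D$. Define $\bM_0$ and $\bC_0$ using only the components of the $\overline Y_n$ on which the Weil pairing comes from $D_0$, and put $\bV_0=(P\otimes\Zl[D_0])^{m+1}$. Then
\[\bM=\bM_0[[Z]],\qquad\bC=\bC_0[[Z]],\qquad\bV=\bV_0[[Z]],\]
and $(\mom,\partial)$ sends $\bM_0$ to $\bV_0\oplus\bC_0$. Hence $Q=Q_0[[Z]]$ for a compact $\Zl[[G_0]]$-module $Q_0$.

Each of the two factors of $\mu$ has the form $c^2-tz$, where $t\in G_0$ and, by the choice of $c$, the element $z$ is a topological generator of $Z$. Identify $Q$ with $Q_0[[X]]$ by $z=1+X$. The factor becomes $-t(X-h)$ with $h=c^2t^{-1}-1$.

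Suppose that $X-h$ kills $\sum u_nX^n$. Then $hu_0=0$ and $u_n=hu_{n+1}$ for all $n$. So $u_n$ is killed by a power of $h$, and lies in the image of every power of $h$. By Fitting's lemma it vanishes in every finite quotient module of $Q_0$. Therefore $u_n=0$.
\end{proof}

\subsection{From cohomology classes to elements}

Lemma~\ref{saturated} allows us to divide elements of a module by $\mu$. To apply it to $\bz$, we first attach an element to a cocycle.

Fix a complex conjugation $\iota\in\G$ and put $e^\pm=(1\pm\iota)/2$. Fix $\gamma\in\G$ with $\chi(\gamma)=c$. Let $\tau$ be a further element of $\G$, to be chosen in Theorem~\ref{residue}.

\begin{defi}
Let $N$ be a $\Zl$-module with commuting actions of $\G$ and $G$, and let $\gamma^*$ be the operator $c^3[c,c]\gamma^{-1}$ on $N$. A cocycle $\kappa:\G\to N$ is \emph{normalised} if $\kappa(\iota)=0$. For such a cocycle we put
\[\Xi(\kappa)=e^-\tau e^+\kappa(\gamma)-e^-(\gamma^*-1)e^-\kappa(\tau)\ \in e^-N .\]
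\end{defi}

Every class contains a normalised cocycle, because $2$ is invertible. The operator $\Xi$ commutes with $G$ and with maps that are equivariant for $\G\times G$.

\begin{lem}\label{xi}
If $N$ is $\bV\otimes\Q$ or $\bV_\psi$, then $\Xi(\kappa)$ depends only on the class of $\kappa$.
\end{lem}

\begin{proof}
As a $\G$-module, $N$ is a sum of copies of a free module of rank two over a commutative ring. On this module $\iota$ has determinant $-1$, so both of its eigenspaces have rank one. The determinant of $\gamma$ is $c^{m+3}\chev c^2$, which equals $c^3[c,c]$ by \eqref{torus}. Thus $\gamma^*$ is the adjugate matrix of $\gamma$. If $a$ is the scalar with $e^+\gamma e^+=ae^+$, it follows that $e^-\gamma^*e^-=ae^-$.

A normalised coboundary has the form $\kappa(g)=(g-1)x$ with $x=e^+x$. For it we find
\[\Xi(\kappa)=(a-1)\,e^-\tau x-(a-1)\,e^-\tau x=0.\qedhere\]
\end{proof}

The last ingredient is an explicit computation at the cusps, given in Appendix~\ref{appB}.

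\begin{theo}\label{residue}
One can choose $\tau$ so that, for a normalised cocycle $\kappa$ representing $\bz$,
\[\partial\,\Xi(\kappa)=\mu\,y_0,\]
where $y_0$ generates the $\Lambda$-module $e^-\bC^0$.
\end{theo}

\section{Proof of the main result}\label{sec4}

\begin{prop}\label{nonzero}
For every continuous character $\psi$ of $\Zl^\times$ with values in a finite extension of $L$, the image of $\bz_f$ in $H^1(\G,\bV_\psi)$ is non-zero.
\end{prop}

\begin{proof}
Enlarging $L$, we may assume that $\psi$ has values in $L$. Choose $\tau$ and $\kappa$ as in Theorem~\ref{residue}. By Lemma~\ref{xi}, the element $y_f=\Xi(\bz_f)$ of $e^-\bV\otimes\Q$ is well defined. Replacing $P$ by $\ell^{-s}P$ for large $s$, we may assume that $y_f\in\bV$. By \eqref{div}, Lemma~\ref{xi} and Theorem~\ref{residue},
\[(\mom,\partial)\bigl(\Xi(\kappa)\bigr)=\mu\cdot(y_f,y_0).\]
Lemma~\ref{saturated} now provides $y\in\bM$ with
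\[\mom(y)=y_f,\qquad\partial y=y_0 .\]
Replacing $y$ by $e^-y$, we may assume that $y\in e^-\bM$.

Since $y_0$ generates $e^-\bC^0$, we have $e^-\bM=\Lambda y+e^-\ker\partial$. By Lemma~\ref{nakayama}, this gives $e^-\bM=\Lambda y+Ie^-\bM$. The ring $\Zl[[U]]$ is local, so Nakayama's lemma yields
\begin{equation}\label{generates}
e^-\bM=\Lambda y .
\end{equation}

Next we check that the image of $\bM$ spans $\bV_\psi$ over $L$. Forgetting the Galois action, we have $\bM=H^1(\SL_2(\Z),\Zl[[\B]])$. The map to $\bV_\psi$ is induced by a non-zero map of coefficients
\[\Zl[[\B]]\otimes L\longrightarrow(S^m\otimes L)^{m+1},\]
followed by the projection to $V_f$. The target of this map is irreducible under $\SL_2(\Z)\times G$, so the map is onto. It remains onto on $H^1$, because $\SL_2(\Z)$ is virtually free.

Now $e^-\bV_\psi\ne0$, since $\iota$ has determinant $-1$. By \eqref{generates}, the image of $y_f=\mom(y)$ in $\bV_\psi$ is therefore non-zero. This image is obtained by applying $\Xi$ to the image of $\bz_f$ in $H^1(\G,\bV_\psi)$. By Lemma~\ref{xi}, the latter is non-zero.
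\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
The module $\bH$ is free of rank one over $R\otimes\Q$. If the zeta elements did not generate it, they would all lie in $\mathfrak m\bH$ for some maximal ideal $\mathfrak m$. By Weierstrass preparation, $\mathfrak m$ is the kernel of a character $\psi$ with values in a finite extension of $L$. The image of $\bz_f$ at $\psi$ would then vanish, contradicting Proposition~\ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{cup} and~\ref{main}]
The space $H^1(\G,V_f(d))$ is a line by Lemma~\ref{dim}. Let $\psi(u)=u^{d-2}$. By Proposition~\ref{nonzero}, some $z_{\delta_i}(d)$ is non-zero.

Since $\theta$ is even, $\bz$ is fixed by $[-1,1]$. This matrix acts on the $i$-th factor of $\bV_\psi$ by $(-1)^{i+d}$. The element $\mu$ acts there by $(c^2-c^{2-d-i})(c^2-c^{2-d-m+i})$, which is non-zero. So \eqref{div} shows that $z_{\delta_i}(d)=0$ unless $i\equiv d\bmod2$. It follows that $\delta\mapsto z_\delta(d)$ is an isomorphism from the line spanned by the $\delta_i$ with $i\equiv d\bmod 2$ onto $H^1(\G,V_f(d))$.

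The Euler factor in Proposition~\ref{euler} is non-zero, because $|a_\ell(f)|\le2\ell^{(k-1)/2}$. Dividing by it, we obtain an isomorphism $\phi_{f,d}$ between the same two lines such that
\begin{equation}\label{precise}
(e_{k_1}\cup e_{k_2})_f=\phi_{f,d}\bigl(\delta_{k_1-d}(f)\bigr)
\end{equation}
for every admissible pair.

Given an even $k_1\ge4$, apply this with $f=\Delta$ and $d=k_1$. Since $L(\Delta,1)\ne0$, we find $e_{k_1}\ne0$. So we may take $\Eis_{k_1}=e_{k_1}$ for all $k_1$, and \eqref{precise} proves Theorem~\ref{cup}. Theorem~\ref{main} follows by Proposition~\ref{reduction}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{euler}}\label{appA}

Put $n=d-2$, and consider the function
\[F(v_1,v_2)=v_1^iv_2^{m-i}\,(v_1\wedge v_2)^n\in S^m(n)\]
on $T\times T$. It is homogeneous of degree $k_1-2>0$ in $v_1$ and of degree $k_2-2>0$ in $v_2$. It is therefore the image of $v_1^{k_1-2}\otimes v_2^{k_2-2}$ under an equivariant projection $S^{k_1-2}\otimes S^{k_2-2}\to S^m(n)$. We use this projection to define the components of cup products.

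All the integrals below are taken against $\bs\cup\bs$. Put $\nu=(c^2-c^{2-k_1})(c^2-c^{2-k_2})$. By \eqref{moments} and Theorem~\ref{kato},
\begin{equation}\label{twoints}
\Bigl(\int_{T\times T}F\Bigr)_f=\nu\,(e_{k_1}\cup e_{k_2})_f,\qquad
\Bigl(\int_{\B}F\Bigr)_f=\nu\,z_{\delta_i}(d).
\end{equation}
Let $T'$ run over the $\ell+1$ sublattices of index $\ell$ in $T$. Considering the rank of $(v_1,v_2)$ modulo $\ell$, we obtain the identity of characteristic functions
\begin{equation}\label{incl}
1_{\B}=1_{T\times T}-\sum_{T'}1_{T'\times T'}+\ell\cdot1_{\ell T\times\ell T}.
\end{equation}
By homogeneity, the last term is expected to contribute a power of $\ell$, and the middle term a Hecke operator. To justify this we compare the measures of isogenous curves.

Every lattice $T_1\subset H$ is, over a finite \'etale cover of $\M$, the Tate module of an elliptic curve $A_1$ which is $\ell$-power isogenous to the universal one, and $A_1[\ell^\infty]=H/T_1$. For $v\notin T_1$, let $\theta_{T_1}(v)$ be the value at $v$ of the function $\theta$ of $A_1$. For $T_2\subset T_1$, norm compatibility says that
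\[\theta_{T_1}(v)=\prod_{w\in(v+T_1)/T_2}\theta_{T_2}(w).\]
The class $\bs$ was defined by the units $\theta_{\ell^jT}(v)$. This relation shows that its restriction to any sublattice $T_1\subset T$ is the class $\bs$ of $A_1$.

For $T_1=\ell T$ the curve $A_1$ is the universal curve again, and the integral of $F$ over $\ell T\times\ell T$ is $\ell^{m+2n}\int_{T\times T}F$. For $T_1=T'$, the Weil pairing of $T$ restricts to $\ell$ times that of $T'$. The sum over $T'$ in \eqref{incl} therefore contributes $\ell^n\,\mathsf T_\ell\int_{T\times T}F$. Here $\mathsf T_\ell$ pulls a class back along the moduli map of $A_1$, identifies the coefficient sheaves through $T'\subset T$, and takes the trace. This is the usual Hecke operator. It is compatible with \eqref{H2} and acts on $V_f$ by $a_\ell(f)$. Hence
\[\Bigl(\int_{\B}F\Bigr)_f=\bigl(1-a_\ell(f)\ell^n+\ell^{m+2n+1}\bigr)\Bigl(\int_{T\times T}F\Bigr)_f .\]
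Since $m+2n+1=k+2d-5$ and $\nu\ne0$, the proposition follows from \eqref{twoints}.\qed

\section{Proof of Theorem~\ref{residue}}\label{appB}

Fix a generator $\zeta=(\zeta_n)$ of $\Zl(1)$, and use it to identify $\Zl(1)$ with $\Zl$. The Tate module of the Tate curve has the basis $\mathbf q=(q^{1/\ell^n})$, $\zeta$. A cusp of the tower is a basis $v_j=a_j\mathbf q+b_j\zeta$ ($j=1,2$) of this module, taken up to sign and up to the substitutions $\mathbf q\mapsto\mathbf q+t\zeta$.

For $u\in\Zl^\times$, let $\alpha_u$ and $\beta_u$ be the operators on $\bC$ induced by $\mathbf q\mapsto u\mathbf q$ and by $\zeta\mapsto u\zeta$. They commute with each other and with $G$, and they preserve $\bC^0$. We have $[u,u]=\alpha_u\beta_u$ and $\alpha_{-1}=\beta_{-1}$. An element $g\in\G$ acts on $\bC$ as $\chi(g)\beta_{\chi(g)}$. Hence, on $\bC$,
\begin{equation}\label{onC}
\gamma^*=c^2\alpha_c,\qquad e^-=\tfrac12(1+\beta_{-1}).
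\end{equation}
Let $x_1$ and $x_2$ be the cusps of the bases $(\zeta,\mathbf q)$ and $(\mathbf q,\zeta)$. Directly from the definition of $\mu$,
\begin{equation}\label{mucusp}
\mu\,x_j=(c^2-\alpha_c^{-1})(c^2-\beta_c^{-1})\,x_j\qquad(j=1,2).
\end{equation}

\begin{lem}\label{manin}
The element $e^-(x_1-x_2)$ generates the $\Lambda$-module $e^-\bC^0$.
\end{lem}

\begin{proof}
The group $G$ acts transitively on the cusps, and the components correspond to the orbits of $\SL_2(\Zl)$. So $\bC^0$ is generated by the $(g-1)x_1$ with $g\in\SL_2(\Zl)$. This group is topologically generated by the unipotent stabiliser of $x_1$ and by $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $\bC^0=\Lambda(1-w)x_1$. Finally $wx_1=\beta_{-1}x_2$, so that $e^-wx_1=e^-x_2$.
\end{proof}

We now choose $\tau$. Put $K=\Q(\mu_\ell)$ and $K_\infty=\Q(\mu_{\ell^\infty})$. Since $K$ has class number one, the elements $1-\zeta_1^b$ with $1\le b\le(\ell-1)/2$ form a basis of the $\ell$-units of $K$ modulo roots of unity \cite[Thm.~8.2]{Wa}. The kernel of $K^\times/K^{\times\ell}\to K_\infty^\times/K_\infty^{\times\ell}$ is generated by $\zeta_1$. So these elements remain independent modulo $\ell$-th powers in $K_\infty$.

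By Kummer theory, there is $\tau\in\G$ fixing $K_\infty$ which moves the $\ell$-th roots of $1-\zeta_1$ and fixes those of the other basis elements. For an $\ell$-unit $u$ of $K_\infty$, let $\lambda(u)\in\Zl$ be the value at $\tau$ of its Kummer character. The homomorphism $\lambda$ vanishes on roots of unity.

For $a\in\Z/\ell^n$, put
\[o_n(a)=\tfrac12\ell^n\bigl(c^2B_2(\{a/\ell^n\})-B_2(\{ca/\ell^n\})\bigr)\in\Z,\]
where $B_2(x)=x^2-x+\frac16$. The usual distribution relations allow us to define two operators on $\bC$,
\[\mathbf b=\lim_n\sum_{a\in(\Z/\ell^n)^\times}o_n(a)\,\alpha_a,\qquad
\mathbf k=\lim_n\sum_{b\in(\Z/\ell^n)^\times}\lambda(1-\zeta_n^b)\,\beta_b .\]

\begin{lem}\label{units}
The operators $\mathbf b$ and $\mathbf k$ are $\Lambda$-linear automorphisms of $e^-\bC^0$.
\end{lem}

\begin{proof}
By \eqref{onC}, each of them acts on $e^-\bC^0$ through an element of $\Zl[[\Zl^\times/\pm1]]$. Such an element is a unit if its image in $\F_\ell[\F_\ell^\times/\pm1]$ is. For $\mathbf k$ this image is the scalar $2\lambda(1-\zeta_1)$, which is non-zero by the choice of $\tau$.

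For $\mathbf b$ we must evaluate at the characters $a\mapsto a^j$ with $j$ even and $0\le j\le\ell-3$. The $o_n$ form a regularised Bernoulli measure, whose moments are \cite[Ch.~2, \S2]{La}
\[\int_{\Zl^\times}a^j\,do=c^{-j}(c^{j+2}-1)(1-\ell^{j+1})\,\frac{B_{j+2}}{j+2}.\]
For $j=0,2,4$ the last factor is $\frac1{12}$, $-\frac1{120}$, $\frac1{252}$. If $j<\ell-3$, this factor and $c^{j+2}-1$ are both $\ell$-adic units. If $j=\ell-3$, their valuations are $-1$ and $1$. In each case the moment is a unit.
\end{proof}

\begin{lem}\label{tame}
For any cocycle $\kappa$ representing $\bz$, we have
\[\partial\kappa(\tau)=\pm\tfrac12\,(c^2-\beta_c^{-1})\,\mathbf b\,\mathbf k\,(x_1-x_2).\]
\end{lem}

\begin{proof}
Up to a universal sign, the residue of a cup product of two Kummer classes is the Kummer class of the tame symbol. As $\tau$ acts trivially on $\bC$, the coefficient of a cusp $x\in C_n$ in $\partial\kappa(\tau)$ is therefore $\pm\lambda(t_x)$, where $t_x$ is the tame symbol of $\theta(v_1)$ and $\theta(v_2)$ at $x$.

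By \cite[1.4 and 1.9]{Ka}, the value of $\theta$ at $q^{a/\ell^n}\zeta_n^b$ is $g_{a,b}^{c^2}/g_{ca,cb}$ up to a root of unity, where for $0\le a<\ell^n$
\[g_{a,b}=q^{B_2(a/\ell^n)/2}\prod_{s\ge0}(1-q^{s+a/\ell^n}\zeta_n^b)\prod_{s\ge1}(1-q^{s-a/\ell^n}\zeta_n^{-b}).\]
Its order in the local parameter $q^{1/\ell^n}$ is $o_n(a)$. Up to a root of unity, its leading coefficient is $1$ if $a\ne0$, and
\[u_b=(1-\zeta_n^b)^{c^2}/(1-\zeta_n^{cb})\]
if $a=0$.

So $\lambda(t_x)=0$ unless $a_1=0$ or $a_2=0$. The cusps with $a_1=0$ are the $\alpha_a\beta_bx_1$ with $a,b\in(\Z/\ell^n)^\times$, each counted twice. At such a cusp $\lambda(t_x)=o_n(a)\lambda(u_b)$. The cusps with $a_2=0$ are the $\alpha_a\beta_bx_2$, and there the sign is reversed. Finally, $\sum_b\lambda(u_b)\beta_b$ is the image of $(c^2-\beta_c^{-1})\mathbf k$ at level $n$. The formula follows.
\end{proof}

We can now finish the proof. Since $\tau$ acts trivially on $\bC$, we have $e^-\tau e^+=0$ there. By \eqref{onC} and Lemma~\ref{tame},
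\begin{align*}
\partial\,\Xi(\kappa)&=-(c^2\alpha_c-1)\,e^-\partial\kappa(\tau)\\
&=\mp\tfrac12\,\alpha_c\,\mathbf b\,\mathbf k\,(c^2-\alpha_c^{-1})(c^2-\beta_c^{-1})\,e^-(x_1-x_2).
\end{align*}
By \eqref{mucusp}, this equals $\mu y_0$ with
\[y_0=\mp\tfrac12\,\alpha_c\,\mathbf b\,\mathbf k\,e^-(x_1-x_2).\]
Lemmas~\ref{manin} and~\ref{units} show that $y_0$ generates $e^-\bC^0$.\qed

\end{document}
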